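\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\TT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bdy}{\partial}
\newcommand{\gen}{\operatorname{genus}}
\newcommand{\wt}{\operatorname{wt}}

\title[Heegaard genus and bounded treewidth]{Heegaard genus is NP-hard for triangulations of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that computing the Heegaard genus of a triangulated 3-manifold is NP-hard even when the dual graph of the triangulation has treewidth bounded by an absolute constant. Hence, unless $\mathrm{P}=\mathrm{NP}$, Heegaard genus is not fixed-parameter tractable in the treewidth. The same holds for pathwidth and cutwidth, and it is also NP-hard to distinguish genus $g$ from genus at least $g+g^{1-\epsilon}$. The manifolds we use are closed, orientable, irreducible graph manifolds. Certain of their Seifert pieces act as counters, and a splitting of small genus exists exactly when a scheduling problem for these counters has a solution.
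\end{abstract}

\maketitle

\section{Introduction.}

The {\it Heegaard genus} $g(M)$ of a closed, orientable 3-manifold $M$ is the least genus of a surface that cuts $M$ into two handlebodies. Bachman, Derby-Talbot, and Sedgwick \cite{BDS} proved that it is NP-hard to decide, from a triangulation of $M$ and an integer $g$, whether $g(M) \le g$.

Many hard problems about triangulated 3-manifolds become easy when the dual graph of the triangulation has bounded treewidth. Examples are finding taut angle structures \cite{BS}, evaluating a given Turaev--Viro invariant \cite{BMS}, and deciding any property that is expressible in monadic second-order logic \cite{BD}. Another is minimizing the number of critical cells of a discrete Morse function on the triangulation \cite{BLPS}. The smooth version of this last problem is the computation of Heegaard genus, since the least number of critical points of a Morse function on $M$ is $2g(M)+2$. Treewidth and Heegaard genus are also known to be related. A manifold of small genus has a triangulation of small treewidth \cite{HS}, and the converse holds for irreducible, non-Haken manifolds \cite{HSW}.

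This raises the question of whether Heegaard genus can be computed in polynomial time for triangulations of bounded treewidth. The reduction in \cite{BDS} leaves it open. The manifolds there are glued together in the pattern of a Boolean formula, and satisfiability is easy when that pattern has bounded treewidth. We know of no earlier algorithm or hardness result for this case. Here we show that the answer is no, unless $\mathrm{P}=\mathrm{NP}$. We state the results for cutwidth, which is an upper bound for both pathwidth and treewidth.

\medskip

\noindent {\bf Theorem \ref{t:Main}.} {\it There is a constant $c$ such that deciding whether $g(M) \le g$ is NP-hard for triangulations of cutwidth at most $c$ of closed, orientable, irreducible graph manifolds $M$.}

\medskip

\noindent {\bf Theorem \ref{t:Gap}.} {\it For each fixed $0<\epsilon<1$ it is NP-hard, for the same class of triangulations, to distinguish the case $g(M)=g$ from the case $g(M) \ge g+g^{1-\epsilon}$.}

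\medskip

\noindent {\bf Corollary \ref{c:FPT}.} {\it Unless $\mathrm{P}=\mathrm{NP}$, there is no function $f$ such that Heegaard genus can be computed in time $f(w)\,t^{f(w)}$ from a triangulation with $t$ tetrahedra and treewidth $w$.}

\medskip

As in \cite{BDS}, we glue simple manifolds along tori by complicated maps. By work of Li \cite{Li} and Bachman \cite{Bachman09, Bachman13}, such tori appear as thin levels when a splitting of low genus is untelescoped. Gluing small blocks in this way imposes only local conditions, together with the condition that the blocks can be ordered from bottom to top. Conditions of this kind are suited to dynamic programming, so we need a second ingredient.

That ingredient is a {\it register}, a product $P \times S^1$ in which $P$ is a planar surface with many boundary circles. A register has a triangulation of bounded width, but the thin levels may cut $P$ along any system of curves, unrelated to the triangulation. Thus a register can carry information between distant parts of the manifold. We attach two kinds of blocks to it. In a splitting of the smallest conceivable genus, each block of the first kind raises the number of level circles in $P$ by at most one, and each block of the second kind lowers it by one. This number cannot become negative. Two such counters suffice to encode the {\sc 3-Partition} problem.

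Our manifolds are toroidal, and the proof depends on this. We do not know whether the theorems hold for hyperbolic manifolds. We have not tried to make $c$ small.

Sections \ref{s:GHS} and \ref{s:Barrier} state the results we use on generalized Heegaard splittings and complicated gluings. In Section \ref{s:Blocks} we describe the blocks and bound their genera, and in Section \ref{s:Shuffles} we give the scheduling problem. The manifold is built in Section \ref{s:Construction}. Section \ref{s:Lower} contains the main step, which extracts a schedule from a splitting of small genus. In Section \ref{s:Hardness} we triangulate the manifold and prove the theorems.

\section{Generalized Heegaard splittings}
\label{s:GHS}

All 3-manifolds and surfaces are compact and orientable.

\begin{dfn}
A {\it compression body} $\VV$ is a handlebody, or a connected manifold obtained from $F \times [0,1]$ by attaching 1-handles to $F \times \{1\}$, where $F$ is a closed surface with no sphere components. We write $\bdy_-\VV=F \times \{0\}$, which is empty for a handlebody, and $\bdy_+\VV=\bdy \VV \setminus \bdy_-\VV$.

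A {\it Heegaard splitting} of a connected manifold $N$ is a decomposition into compression bodies $N=\VV \cup \WW$ with $\VV \cap \WW=\bdy_+\VV=\bdy_+\WW$. This common surface is the {\it Heegaard surface}. We put $\bdy_-N=\bdy_-\VV$ and $\bdy_+N=\bdy_-\WW$.
\end{dfn}

\begin{dfn}[\cite{CG}]
A Heegaard surface of genus at least two is {\it strongly irreducible} if it compresses to both sides, and every compressing disk on one side meets every compressing disk on the other.
\end{dfn}

\begin{dfn}
A {\it generalized Heegaard splitting} (GHS) of a closed, connected manifold $M$ consists of the following.
\begin{enumerate}
\item Disjoint closed, connected surfaces in $M$, the {\it thin levels}, which cut $M$ into connected manifolds $N_1,\dots,N_q$. We call these the {\it chambers}.
\item A Heegaard splitting of each chamber. The Heegaard surfaces are the {\it thick levels}.
\end{enumerate}
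We require that the two copies of each thin level lie in $\bdy_+N_i$ and $\bdy_-N_j$ for some $i<j$. We then say that the thin level {\it points out of} $N_i$ and {\it into} $N_j$. The {\it genus} of the GHS is
\[1+\sum_{H \text{ thick}} (\gen(H)-1)-\sum_{F \text{ thin}} (\gen(F)-1).\]
\end{dfn}

Thin tori contribute nothing to this sum. We may {\it reverse} a GHS by exchanging the two sides of each thick level and reversing the numbering of the chambers.

The next theorem is proved by amalgamation, a construction of Schultens \cite{Schultens93}. For this form see \cite[Section 5]{Bachman09} or \cite[Section 2]{BDS}.

\begin{thm}
\label{t:Amalgamation}
If $M$ has a GHS of genus $g$, then $g(M) \le g$.
\end{thm}

In the other direction we have the untelescoping theorem of Scharlemann and Thompson.

\begin{thm}[\cite{ST}; see also \cite{SSS}]
\label{t:Untelescope}
Let $M$ be closed and irreducible, with $g(M) \ge 2$. Then $M$ has a GHS of genus $g(M)$ in which every thin level is incompressible, every thick level is strongly irreducible in its chamber, and every level has genus at most $g(M)$.
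\end{thm}

Here chambers that are products with trivial splittings have been deleted, so every thick level has genus at least two.

\section{Barrier tori}
\label{s:Barrier}

The {\it Farey graph} of a torus has a vertex for each slope, and an edge for each pair of slopes that meet once. The {\it distance} between slopes is measured in this graph. It is at most their intersection number.

We use the following case of Bachman's barrier theorem. The theorem is stated in \cite[Theorem 7.1]{Bachman09} and proved in \cite{Bachman13}, where the case of strongly irreducible surfaces is credited to Li \cite{Li}. The constant there depends only on the Euler characteristic of a reference surface. For us that surface is a pair of annuli, so the constant is universal.

\begin{thm}
\label{t:Barrier}
There is a constant $K$ with the following property. Let $X$ be a possibly disconnected irreducible 3-manifold with incompressible boundary, no component of which is an $I$-bundle. Let $T_1$ and $T_2$ be tori in $\bdy X$, and let $A_1$ and $A_2$ be disjoint incompressible, $\bdy$-incompressible annuli in $X$ with $\bdy A_i \subset T_i$. Form $N$ by gluing $T_1$ to $T_2$, and let $T \subset N$ be the resulting torus. If the slopes of $\bdy A_1$ and $\bdy A_2$ have distance at least $Kg$ in $T$, then every strongly irreducible Heegaard surface of $N$ of genus at most $g$ can be isotoped off $T$.
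\end{thm}

From now on we fix such a constant $K$, chosen to be an integer with $K \ge 25$.

\section{Building blocks}
\label{s:Blocks}

Let $Y$ be the product of a pair of pants with $S^1$, and let $E$ be the exterior of the trefoil knot. We call a copy of $E$ a {\it cap}. It has a genus two Heegaard splitting.

The manifold $Y$ has a genus two splitting that separates any two given boundary tori from the third. To see this, let $\tau$ be an arc in the pair of pants joining the two corresponding circles, and let $\VV$ be a neighborhood of the two tori and $\tau \times \{\mathrm{pt}\}$. What remains of $\tau \times S^1$ is a disk, and it cuts the complement of $\VV$ into a collar of the third torus.

\begin{dfn}
Let $\Delta$ be a disk in the interior of an annulus. For $h=1,2$ let $F_h$ be the annulus with $h$ holes removed from the interior of $\Delta$. Let $X_1=F_1 \times S^1$. Let $X_2$ be the mapping torus of $\sigma^3:F_2 \to F_2$, where $\sigma$ is the half twist, supported in $\Delta$, that exchanges the two holes.

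Each $X_h$ has three boundary tori. The two that come from the boundary of the annulus are its {\it ends}. The third is its {\it inner torus}. The boundary of a hole defines a slope $\mu$ on the inner torus.

Let $Q$ be a planar surface. To {\it attach} $X_h$ to $Q \times S^1$ is to glue its inner torus to a boundary torus of $Q \times S^1$ so that $\mu$ is identified with the fiber.
\end{dfn}

The manifold $X_1$ is a copy of $Y$, and its fiber meets $\mu$ once. The torus $\bdy \Delta \times S^1$ cuts $X_2$ into a copy of $Y$ and a $(2,3)$-cable space $C$. We call this torus the {\it outer torus} of $C$, and we write $t$ for the slope of the fiber of $Y$ on it. The space $C$ is Seifert fibered over an annulus with one cone point, of order two. Its fiber differs from $t$ on the outer torus and from $\mu$ on the inner torus. The classes of $\mu$ and $t$ form a basis of $H_1(C;\QQ)$. We attach a copy of $C$ to $Q \times S^1$ in the same way as a copy of $X_2$.

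The first lemma says that $X_h$ can absorb some pairs of pants from $Q$ without any increase in genus. Splittings of this kind, made of horizontal surfaces and vertical annuli, are familiar from work of Schultens \cite{Schultens04} and of Schultens and Weidmann \cite{SW}.

\begin{lem}
\label{l:Absorb}
Let $Q$ be a planar surface with $h+2$ boundary circles, and let $N$ be obtained by attaching one copy of $X_h$ to $Q \times S^1$. Let $T$ be an end of $X_h$, and let $T'$ be one of the $h+1$ tori of $\bdy N$ in $Q \times S^1$. Then $N$ has a Heegaard splitting of genus $h+1$ with $\bdy_-N=T \cup T'$.
\end{lem}

\begin{proof}
Let $T^*$ be the other end of $X_h$. Enlarge $N$ by adding collars to $T$ and $T^*$. Cut $X_h$ along two copies of $F_h$ into products $U$ and $U^*$, each homeomorphic to $F_h \times I$. The inner torus is then divided into $2h$ annuli of slope $\mu$, which lie alternately in $U$ and $U^*$. We may assume that they are vertical in $Q \times S^1$. So they lie over consecutive arcs $\alpha_1,\beta_1,\dots,\alpha_h,\beta_h$ of a circle of $\bdy Q$, where the $\alpha_i$ correspond to $U$.

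There are $h$ circles of $\bdy Q$ other than this one and the one under $T'$. Choose disjoint arcs $\gamma_1,\dots,\gamma_h$ in $Q$ so that $\bdy \gamma_i=\bdy \beta_i$, and so that $\gamma_i \cup \beta_i$ cobounds an annulus $Q_i$ with the $i$th of these circles. What is left of $Q$ is an annulus $Q_0$. One of its boundary circles lies under $T'$, and the other contains all of the $\alpha_i$. Put
\begin{align*}
\VV&=(\text{collar of } T) \cup U \cup (Q_0 \times S^1),\\
\WW&=(\text{collar of } T^*) \cup U^* \cup \bigcup_{i=1}^h (Q_i \times S^1).
\end{align*}
Both sets are connected, and their union is $N$.

Given any one boundary circle of $F_h$, there are $h$ disjoint arcs with endpoints on that circle which cut $F_h$ into collars of its other $h+1$ boundary circles. Apply this to the circle on $T^*$. The products of the arcs with $I$ are $h$ disks in $U$, and their boundaries lie in $\VV \cap \WW$. They cut $U$ into $h+1$ solid tori. Each of these meets the rest of $\VV$ in a single longitudinal annulus, which lies on the collar of $T$ or on $Q_0 \times S^1$. Hence the disks cut $\VV$ into two copies of $T^2 \times I$, and $\VV$ is a compression body with $h$ 1-handles.

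The same argument, with the circle on $T$, shows that $\WW$ is a compression body. The surface $\VV \cap \WW$ has Euler characteristic $-2h$, so its genus is $h+1$.
\end{proof}

Next we give two lower bounds. The first is homological.

\begin{lem}
\label{l:Homology}
Suppose $\bdy N$ is a union of tori and $N$ has a Heegaard splitting of genus $g$. Let $\kappa_\pm$ be the dimension of the kernel of $H_1(\bdy_\pm N;\QQ) \to H_1(N;\QQ)$. Then
\[g \ge |\bdy_-N|+\kappa_+ \qquad \text{and} \qquad g \ge |\bdy_+N|+\kappa_-.\]
\end{lem}

\begin{proof}
We use rational coefficients. Let $H$ be the Heegaard surface. The map $H_1(H) \to H_1(\VV)$ is onto, and $H_1(\VV)$ has dimension $g+|\bdy_-N|$. So the kernel of this map has dimension $g-|\bdy_-N|$. By the Mayer--Vietoris sequence, this kernel maps onto the kernel of $H_1(\WW) \to H_1(N)$. Since $H_1(\bdy_+N)$ injects into $H_1(\WW)$, we get $\kappa_+ \le g-|\bdy_-N|$. The second inequality is symmetric.
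\end{proof}

\begin{dfn}
\label{d:Cluster}
Let $Q$ be a connected planar surface with $\chi(Q)<0$ and with $L+j$ boundary circles, where $L \ge 1$ and $j \ge 0$. Attach $i$ copies of $X_2$ and $j-i$ copies of $C$ to $Q \times S^1$. We call the result a {\it cluster} of type $(i,j,L)$. The $L$ unused boundary tori of $Q \times S^1$ are its {\it legs}.
\end{dfn}

The second bound is a version of the argument that bounds bridge number by counting Fox 3-colorings.

\begin{lem}
\label{l:Dihedral}
Every Heegaard splitting of $X_2$ has genus at least $3$. Every Heegaard splitting of a cluster of type $(i,j,L)$ has genus at least $i+j+1$.
\end{lem}

\begin{proof}
Let $D_d$ be the group of maps $v \mapsto e \pm v$ of $(\ZZ/3)^d$, and let $\rho_e$ be the reflection $v \mapsto e-v$. The centralizer of $\rho_0$ is $\langle \rho_0 \rangle \cong \ZZ/2$. The group $D_d$ needs $d+1$ generators. Indeed, a generating set contains a reflection. Multiplying by it turns the other reflections in the set into translations, and the resulting translations must span $(\ZZ/3)^d$.

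Suppose $N$ has toroidal boundary, and there is a surjection $\pi_1(N) \to D_d$ under which each peripheral subgroup has cyclic image. A homomorphism from $\ZZ^2$ to a cyclic group kills a primitive element. So we may Dehn fill all of $\bdy N$ to get a closed manifold whose group still maps onto $D_d$. Each Heegaard surface of $N$ is a Heegaard surface of this manifold, and therefore has genus at least $d+1$. It remains to find such surjections.

The group $\pi_1(F_2)$ is free on $x,y,z$, where $y$ and $z$ encircle the holes and
\[\sigma(x)=x, \qquad \sigma(y)=yzy^{-1}, \qquad \sigma(z)=y.\]
The group $\pi_1(X_2)$ is obtained by adjoining a letter $t$ that acts as $\sigma^3$, and $\pi_1(C)$ is obtained in the same way from $\langle y,z \rangle$. Given vectors $e$ and $e'$, set
\[t \mapsto 1, \qquad y \mapsto \rho_0, \qquad z \mapsto \rho_e, \qquad x \mapsto \rho_{e'}.\]
Successive applications of $\sigma$ change the images of $(y,z)$ as follows:
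\[(\rho_0,\rho_e) \to (\rho_{-e},\rho_0) \to (\rho_e,\rho_{-e}) \to (\rho_0,\rho_e).\]
So we have defined homomorphisms on $\pi_1(X_2)$ and $\pi_1(C)$. The group of each end of $X_2$, and that of the outer torus of $C$, is generated by $t$ and one other element. Hence its image is cyclic. The group of the inner torus is abelian and contains $\mu=y$, so its image is $\langle \rho_0 \rangle$. Taking $e,e'$ to be a basis of $(\ZZ/3)^2$ proves the claim about $X_2$.

For a cluster let $d=i+j$. Distribute a basis of $(\ZZ/3)^d$ among the attached manifolds, two vectors to each $X_2$ and one to each $C$, and use the homomorphisms above. On each inner torus they take values in $\langle \rho_0 \rangle$ and send the fiber of $Q \times S^1$ to $\rho_0$. The group $H_1(Q \times S^1;\ZZ)$ has a basis consisting of the fiber and all circles of $\bdy Q$ but one. We take the omitted circle to lie on a leg. Then there is a homomorphism $\pi_1(Q \times S^1) \to \langle \rho_0 \rangle$ that sends the fiber to $\rho_0$ and agrees with the given ones on the inner tori. By van Kampen's theorem these combine to a homomorphism onto $D_d$, and each peripheral subgroup has cyclic image.
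\end{proof}

When the genus of a cluster is as small as this lemma allows, the splitting is strongly constrained.

\begin{lem}
\label{l:Tight}
Suppose a cluster $N$ of type $(i,j,L)$ has a Heegaard splitting of genus $i+j+1$. Then $L \le j+2$. If $L=j+2$, then
\begin{enumerate}
\item $i=j$,
\item each copy of $X_2$ has one end in $\bdy_-N$ and one in $\bdy_+N$, and
\item both $\bdy_-N$ and $\bdy_+N$ contain a leg.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu$ be the number of copies of $X_2$ whose two ends are on the same side of the splitting. Let $\delta=1$ if all of the legs are on the same side, and $\delta=0$ otherwise.

The fibers of the legs are homologous in $N$. So a side that contains $\ell \ge 1$ legs has $\ell-1$ independent classes on those legs that die in $N$. The curves $t$ on the two ends of a copy of $X_2$ are also homologous. This gives one more such class whenever the two ends are on the same side. Thus
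\[\kappa_-+\kappa_+ \ge L-2+\delta+\nu.\]
The number of tori in $\bdy N$ is $L+2i+(j-i)=L+i+j$. Adding the two inequalities of Lemma \ref{l:Homology} gives
\[2(i+j+1) \ge (L+i+j)+(L-2+\delta+\nu).\]
That is, $2L \le 2j+4-(j-i)-\nu-\delta$. All of the claims follow.
\end{proof}

Our last block passes an orientation from one torus to two others.

\begin{dfn}
\label{d:Fork}
Let $J$ be the manifold of Lemma \ref{l:Absorb} for $h=1$. It is the union of two copies of $Y$, its {\it halves}, whose fibers meet once. It has four boundary tori, and a genus two splitting that separates a pair $T \cup T'$ from the other pair. A {\it fork} is obtained by gluing $T$ and $T'$ to two boundary tori of a new copy of $Y$. The two remaining tori of $J$ are the {\it branches} of the fork. The remaining torus of the new $Y$ is its {\it trunk}.
\end{dfn}

\begin{lem}
\label{l:Fork}
Suppose the parts $J$ and $Y$ of a fork are chambers of a GHS, and both have thick levels of genus two. Then either both branches point into the fork and the trunk points out, or both branches point out and the trunk points in.
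\end{lem}

\begin{proof}
The tori $T$ and $T'$ both point from the earlier of the two chambers to the later one. So in each chamber they lie on the same side of the thick level. By Lemma \ref{l:Homology}, a side of a genus two splitting contains at most two tori. Hence in each chamber the remaining tori lie on the other side.
\end{proof}

\section{Shuffles}
\label{s:Shuffles}

An {\it instance} consists of positive integers $a_1,\dots,a_n$, $b$, and $m$, written in unary, with $a_1+\dots+a_n=mb$. It is {\it solvable} if $\{1,\dots,n\}$ can be partitioned into $m$ sets so that the $a_i$ sum to $b$ over each set. Deciding solvability is NP-hard, since it includes the strongly NP-complete problem {\sc 3-Partition} \cite{GJ}. After scaling, we assume that $b$ and all of the $a_i$ are multiples of $3$. We write $s=mb$.

Consider the following words in the symbols $p_1,p_2,c_1,c_2$:
\[u_0=(p_1^{\,b}\,c_2^{\,b})^m, \qquad u_i=c_1^{\,a_i}\,p_2^{\,a_i} \quad (1 \le i \le n).\]
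One should think of $p_r$ as producing, and $c_r$ as consuming, one unit of the $r$th resource. By a {\it letter} we mean an occurrence of a symbol in one of these words. Each symbol occurs $s$ times in all.

\begin{dfn}
A {\it shuffle} is a linear order on the $4s$ letters that restricts to the given order on each word. It has {\it deficit at most $d$} if, for $r=1,2$, each initial segment contains at most $d$ more letters $c_r$ than letters $p_r$.
\end{dfn}

The next lemma is a variant of the known reductions from {\sc 3-Partition} to shuffle problems; compare \cite{WH}.

\begin{lem}
\label{l:Shuffle}
If the instance is solvable, then there is a shuffle of deficit at most $0$. If there is a shuffle of deficit at most $2$, then the instance is solvable.
\end{lem}

\begin{proof}
Given a solution, take its sets one at a time. For each set, list the next $b$ letters $p_1$ of $u_0$, then the words $u_i$ with $i$ in the set, and then the next $b$ letters $c_2$ of $u_0$. This shuffle has deficit at most $0$.

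Now take a shuffle of deficit at most $2$. For $1 \le q \le m$ consider the initial segment that ends with the $(qb)$th letter $c_2$. It contains exactly $qb$ letters $p_1$ and $qb$ letters $c_2$. Let $I_q$ be the set of $i \ge 1$ such that some letter $p_2$ of $u_i$ is in this segment, and let $A_q=\sum_{i \in I_q} a_i$.

For $i \in I_q$ the segment contains every letter $c_1$ of $u_i$, so $A_q \le qb+2$. The segment contains at most $A_q$ letters $p_2$, so $qb \le A_q+2$. Both $A_q$ and $qb$ are multiples of $3$, and hence $A_q=qb$. The sets $I_1 \subset \dots \subset I_m$ are nested, so $I_1$ and the differences $I_{q} \setminus I_{q-1}$ form a solution.
\end{proof}

\section{The construction}
\label{s:Construction}

Fix an instance and an integer $k \ge 1$. The case $k=1$ is enough for Theorem \ref{t:Main}. Put
\[\omega=8s+3n+7, \qquad G=k\omega+3.\]
We first build a manifold with two boundary tori, which we call a {\it module}.

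\begin{enumerate}
\item For each letter $p_r$ take a copy of $X_2$. Call one end its {\it input} and the other its {\it output}.
\item For each letter $c_r$ take a fork. Call one branch its {\it input}, the other branch its {\it tap}, and the trunk its {\it output}.
\item Take further forks $Z_0,\dots,Z_n$. For $i<n$, glue the second branch of $Z_i$ to the trunk of $Z_{i+1}$.
\item For each word $u_i$, glue the first branch of $Z_i$ to the input of its first letter, and the output of each letter to the input of the next. Glue a cap to the output of its last letter.
\item For $r=1,2$ take a {\it register} $R_r=P_r \times S^1$, where $P_r$ is a planar surface with $2s+2$ boundary circles. Attach the $s$ copies of $X_2$ that belong to the letters $p_r$. Glue $s$ other boundary tori of $R_r$ to the taps of the letters $c_r$. Glue caps to the last two.
\end{enumerate}

The boundary of the module consists of the trunk of $Z_0$ and the second branch of $Z_n$. Join $k$ modules in a row, gluing the second of these tori in each module to the first in the next. Glue caps to the two tori that are left. The result is a closed, connected manifold $M$. All gluings are chosen to respect orientations.

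The manifold $M$ is a union of {\it Seifert pieces}, namely the registers and copies of $Y$, $C$, and $E$. Let $\TT$ be the collection of tori between these pieces. We have already prescribed how the fibers meet on the two boundary tori of each $C$, and on the torus between the halves of each $J$. All other tori of $\TT$ are called {\it barrier tori}. They include the two tori that join the parts $J$ and $Y$ of each fork. We choose the gluing maps so that
\begin{equation}
\label{e:Distance}
\text{the two fibers on each barrier torus have distance} \ge K(G+k).
\end{equation}

Each Seifert piece is irreducible and has incompressible boundary. So $M$ is an irreducible graph manifold and the tori of $\TT$ are incompressible. In particular $g(M) \ge 2$. On each torus of $\TT$ the fibers from the two sides are different.

\begin{dfn}
The {\it weight} of a register is $0$, the weight of each half of a copy of $J$ is $\frac12$, and the weight of every other Seifert piece is $1$.
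\end{dfn}

Thus a cap has weight $1$, and a fork or a copy of $X_2$ has total weight $2$. A module contains $n+5$ caps, $2s+n+1$ forks, and $2s$ copies of $X_2$. So its total weight is $\omega$, and the total weight of $M$ is $G-1$.

\begin{pro}
\label{p:Upper}
If the instance is solvable, then $g(M) \le G$.
\end{pro}

\begin{proof}
By Lemma \ref{l:Shuffle} there is a shuffle of deficit at most $0$. We use it to decompose $P_r$. Begin with one circle, labelled by the first cap of $R_r$, and call it {\it open}. Now read the shuffle.
\begin{itemize}
\item At a letter $p_r$, take a four-holed sphere and identify one of its boundary circles with an open circle, which then ceases to be open. Label a second boundary circle by this letter. The other two become open.
\item At a letter $c_r$, label an open circle by this letter. It ceases to be open.
\end{itemize}
After each step the number of open circles is one, plus the number of letters $p_r$ read, minus the number of letters $c_r$ read. This is always positive, so the process can be completed. At the end one circle is open, and we label it by the second cap.

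The result is a connected planar surface whose $2s+2$ boundary circles have the same labels as those of $P_r$. So it is homeomorphic to $P_r$ by a map that preserves labels. This cuts $P_r$ into four-holed spheres $Q$, one for each letter $p_r$. The union of $Q \times S^1$ with the copy of $X_2$ of that letter is a manifold as in Lemma \ref{l:Absorb}.

We take as chambers these manifolds, the caps, and the parts $J$ and $Y$ of the forks. Within a module we order them as follows.
\begin{enumerate}
\item The first cap of each register.
\item The forks $Z_0,\dots,Z_n$, with $Y$ before $J$ in each.
\item The chambers of the letters, in the order of the shuffle, with $J$ before $Y$ for each letter $c_r$.
\item The remaining caps.
\end{enumerate}
We order the modules along the row, with one of the two outer caps first and the other last.

We claim that each chamber $N$ has a splitting in which $\bdy_-N$ is the union of the tori it shares with earlier chambers, and whose genus is one more than the total weight of $N$. For a cap this is clear. For the part $Y$ of a fork, the required partition separates the trunk from $T \cup T'$. For the part $J$, it separates $T \cup T'$ from the branches. Here we use that the tap of a letter $c_r$ lies on the chamber of an earlier letter $p_r$. In these cases there is a splitting of genus two. The chamber of a letter $p_r$ meets earlier chambers in its input and exactly one leg, so Lemma \ref{l:Absorb} gives a splitting of genus three.

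We obtain a GHS whose thin levels are tori. Its genus is one more than the total weight of $M$, which is $G$. Now apply Theorem \ref{t:Amalgamation}.
\end{proof}

\section{Lower bounds on genus}
\label{s:Lower}

In the next two lemmas we assume that $g(M) \le G+k$, and we fix a GHS of $M$ given by Theorem \ref{t:Untelescope}.

\begin{lem}
\label{l:Vertical}
After an isotopy, each thin level is a vertical torus in a Seifert piece.
\end{lem}

\begin{proof}
Write $g=g(M)$. Isotope the union $F$ of the thin levels to meet $\TT$ minimally. Then each component $S$ of the intersection of $F$ with a Seifert piece is incompressible, and is neither a disk nor a $\bdy$-parallel annulus. So $S$ is isotopic in that piece to a vertical or a horizontal surface \cite[Theorem VI.34]{Jaco}. All of these components have non-positive Euler characteristic, and each thin level has genus at most $g$. Hence $|\chi(S)| \le 2g$.

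The base orbifold of each piece has Euler characteristic at most $-\frac16$. So a horizontal $S$ covers the base with degree at most $12g$, and each of its boundary curves meets the fiber at most $12g$ times. Whether $S$ is vertical or horizontal, its boundary slopes thus have distance at most $12g$ from the fiber. If $F$ met a barrier torus, then the two fibers there would have distance at most $24g$. This contradicts (\ref{e:Distance}).

A horizontal surface meets every boundary torus of its piece, and every piece other than a copy of $C$ has a barrier torus in its boundary. So $F$ is vertical in all of these pieces. Suppose $S$ is horizontal in a copy of $C$. As $F$ is vertical in the two adjacent pieces, $\bdy S$ has slope $\mu$ on the inner torus and $t$ on the outer torus. The surface $S$ is transverse to the oriented fibers of $C$, so its boundary curves on each torus are coherently oriented. Hence $S$ gives a non-trivial linear relation between $\mu$ and $t$ in $H_1(C;\QQ)$, which is impossible.

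So $F$ is vertical in every piece. The two fibers on each torus of $\TT$ are different, and therefore $F \cap \TT=\emptyset$. The lemma follows.
\end{proof}

In $Y$, $C$, and $E$ every incompressible vertical torus is $\bdy$-parallel. So each chamber is either a copy of $T^2 \times I$ or, up to adding and removing collars, a union of Seifert pieces and of submanifolds $Q \times S^1$ of registers with $\chi(Q)<0$. We ignore these collars from now on.

\begin{lem}
\label{l:Thin}
Each barrier torus is parallel to a thin level.
\end{lem}

\begin{proof}
Suppose a barrier torus $T$ is not. Then $T$ lies in the interior of a chamber $N$. On each side of $T$ the chamber contains a copy of $Y$ or $E$, or a product $Q \times S^1$ with $\chi(Q)<0$. Each of these contains an essential vertical annulus with both boundary curves on $T$.

Let $X$ be $N$ cut along $T$. It is irreducible and has incompressible toroidal boundary. No component is an $I$-bundle, since the group of each component contains a free group of rank two. The two annuli remain essential in $X$, because the tori of $\TT$ are incompressible. Their slopes are the two fibers on $T$. By (\ref{e:Distance}) and Theorem \ref{t:Barrier}, the thick level of $N$ can be isotoped off $T$. Then $T$ is a closed incompressible surface in a compression body, so it is parallel to a component of $\bdy N$. This is a contradiction.
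\end{proof}

\begin{pro}
\label{p:Lower}
We have $g(M) \ge G$. If $g(M)<G+k$, then the instance is solvable.
\end{pro}

\begin{proof}
We may assume $g(M) \le G+k$, and we use the GHS above. By Lemmas \ref{l:Vertical} and \ref{l:Thin}, each chamber is a copy of $T^2 \times I$, $E$, $Y$, $J$, $C$, or $X_2$, or else it is a cluster built on a submanifold $Q \times S^1$ of a register.

\medskip

\noindent {\it Step 1. Counting the genus.} Let $\wt(N)$ be the total weight of the Seifert pieces in a chamber $N$, and let $H_N$ be its thick level. Define the {\it excess} of $N$ to be
\[\gen(H_N)-1-\wt(N).\]
A copy of $X_2$ has weight $2$, and a cluster of type $(i,j,L)$ has weight $i+j$. Their excess is non-negative by Lemma \ref{l:Dihedral}. Every other chamber has weight at most $1$, and $\gen(H_N) \ge 2$. So all excesses are non-negative. Since the thin levels are tori, the excesses sum to $g(M)-G$. This proves $g(M) \ge G$.

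Now suppose $g(M)<G+k$. Assign to each module the chambers that lie in it. A chamber $T^2 \times I$ that is parallel to a boundary torus of a module is not assigned to any module. The total excess of the chambers in a module is an integer, because their total weight is $\omega$. There are $k$ modules, so in one of them every chamber has excess zero. We work in this module for the rest of the proof.

None of its chambers is a copy of $T^2 \times I$ or a single half of a copy of $J$, since these have positive excess. So the parts $J$ and $Y$ of each fork are chambers, with thick levels of genus two, and Lemma \ref{l:Fork} applies to every fork. Likewise, Lemma \ref{l:Tight} applies to every cluster.

\medskip

\noindent {\it Step 2. The clusters.} Fix $r$. The thin levels cut $P_r$ into surfaces $Q$, each of which gives a cluster, of type $(i_Q,j_Q,L_Q)$ say. Only $s$ copies of $C$ are adjacent to $R_r$. So by Lemma \ref{l:Tight},
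\[2s=-\chi(P_r)=\sum_Q (L_Q+j_Q-2) \le 2\sum_Q j_Q \le 2s.\]
Hence $\sum_Q j_Q=s$, and $L_Q=j_Q+2$ for every $Q$. The three conclusions of Lemma \ref{l:Tight} therefore hold for every cluster. In particular the whole copy of $X_2$ of each letter $p_r$ lies in a cluster, with one end pointing in and the other pointing out. Also, each leg of a cluster is a thin level in the interior of $R_r$, a tap, or one of the two capped tori of $R_r$.

Let $\ell_Q^-$ and $\ell_Q^+$ be the numbers of legs that point into and out of the cluster. Since $\ell_Q^- \ge 1$, we have
\begin{equation}
\label{e:Gain}
\ell_Q^+-\ell_Q^- \le L_Q-2=j_Q.
\end{equation}

\medskip

\noindent {\it Step 3. The shuffle.} Reverse the GHS if necessary, so that the trunk of $Z_0$ points into $Z_0$. By Lemma \ref{l:Fork} and induction, the trunk of each $Z_i$ points in and its branches point out. We now move along each word, using Lemma \ref{l:Fork} at the letters $c_r$ and Step 2 at the letters $p_r$. We find that every input points in and every output points out. We also find that every tap points out of its register and into its fork.

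Define the {\it time} of a letter $p_r$ to be the number of the cluster that contains it, in the numbering of the chambers. Define the time of a letter $c_r$ to be the number of the part $J$ of its fork. By the previous paragraph, time strictly increases along each word. List the letters in order of time, breaking ties arbitrarily. This is a shuffle. No letter $c_r$ has the same time as another letter.

\medskip

\noindent {\it Step 4. The deficit.} To bound the deficit of the $r$th resource, it is enough to consider an initial segment that ends with a letter $c_r$. If that letter has time $\tau$, then the segment consists of all letters of time at most $\tau$. Suppose it contains $\pi$ letters $p_r$ and $\gamma$ letters $c_r$. Let $\mathcal Q$ be the set of surfaces $Q \subset P_r$ whose clusters have number at most $\tau$. Then $\sum_{Q \in \mathcal Q} j_Q=\pi$.

Consider a leg that points into a cluster of $\mathcal Q$. It is not a tap. So either it is one of the two capped tori, or it points out of an earlier cluster of the same register, which is also in $\mathcal Q$. On the other hand, the tap of each of the $\gamma$ letters $c_r$ points out of a cluster of $\mathcal Q$, and does not point into any cluster. Together with (\ref{e:Gain}), this gives
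\[\gamma-2 \le \sum_{Q \in \mathcal Q} (\ell_Q^+-\ell_Q^-) \le \sum_{Q \in \mathcal Q} j_Q=\pi.\]
So the shuffle has deficit at most $2$. By Lemma \ref{l:Shuffle}, the instance is solvable.
\end{proof}

\section{Triangulations of bounded width.}
\label{s:Hardness}

A graph has {\it cutwidth} at most $c$ if its vertices can be ordered so that each initial segment is joined to its complement by at most $c$ edges. The cutwidth, pathwidth, and treewidth of a triangulation are those of its dual graph, which has a vertex for each tetrahedron and an edge for each triangle. Treewidth is at most pathwidth, and pathwidth is at most cutwidth; see \cite{HSW}.

\begin{lem}
\label{l:Triangulation}
There is an absolute constant $c$ with the following property. Given an instance and $k$, one can construct in time polynomial in $G$ a triangulation of a manifold $M$ as in Section \ref{s:Construction} that has $O(G^2)$ tetrahedra and cutwidth at most $c$.
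\end{lem}

\begin{proof}
Build each register $R_r$ from $2s$ copies of $Y$, glued in a row by maps that preserve the product structure. There is one copy for each letter $p_r$ or $c_r$, and the copies appear in the order of these letters in the concatenation $u_0u_1 \cdots u_n$. The third boundary torus of each copy is glued to its letter, and the two tori at the ends of the row are capped. Now $M$ is a union of $O(G)$ copies of the four blocks $X_2$, $J$, $Y$, and $E$. Let $\Gamma$ be the graph with a vertex for each block and an edge for each torus between blocks. Its degree is at most four.

We first bound the cutwidth of $\Gamma$. Divide the blocks into groups. The group of a letter consists of its own one or two blocks, its copy of $Y$ in the register, and any cap glued to that copy. Each $Z_i$ is a group, and so is each remaining cap. A group has at most four blocks. In each module list the groups in this order: $Z_0$, the letters of $u_0$, the cap of $u_0$, then $Z_1$, the letters of $u_1$, the cap of $u_1$, and so on. List the modules along their row, between the two outer caps.

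A cut between consecutive groups is crossed by at most four edges. At most one comes from the row of forks $Z_i$, at most one from the current word, and at most one from each of the two current registers. Hence $\Gamma$ has cutwidth at most $4+4 \cdot 4=20$.

Next we choose the gluing maps. Orient each of the four blocks. Identify each of its boundary tori with $T^2=\mathbb R^2/\ZZ^2$, preserving orientation, so that the fiber of the adjacent Seifert piece is $(1,0)$. The gluings along tori that are not barrier tori can be taken from a fixed finite list. Along each barrier torus we use $\Phi^d \Psi$, where
\[\Phi=\begin{pmatrix}2&1\\1&1\end{pmatrix}, \qquad \Psi=\begin{pmatrix}1&0\\0&-1\end{pmatrix}, \qquad d=K(G+k).\]
To check (\ref{e:Distance}), write the slope of $(x,y)$ as $x/y$. Then $\Psi$ fixes $\infty$, and $\Phi[0,\infty]=[1,2]$. So each interval $\Phi^{i+1}[0,\infty]$ lies in the interior of $\Phi^i[0,\infty]$. The endpoints of each of these intervals span a Farey edge, and Farey edges do not cross. A path from $\infty$ to $\Phi^d(\infty)$ must therefore visit an endpoint of $\Phi^i[0,\infty]$ for each $1 \le i \le d$. Its length is thus at least $d$.

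Fix a triangulation of $T^2$, and triangulations of the four blocks that restrict to it on each boundary torus. For each map $\psi$ in the finite list, and for $\psi=\Phi$ and $\psi=\Psi$, fix a triangulation $L_\psi$ of $T^2 \times I$ that restricts to the chosen triangulation at one end and to its pullback by $\psi$ at the other. Inserting $L_\psi$ between two blocks realizes the gluing $\psi$. None of these choices depends on the instance. At each barrier torus insert one copy of $L_\Psi$ and $d$ copies of $L_\Phi$, and at each other torus insert the appropriate $L_\psi$. As $k \le G$, this triangulates $M$ with $O(G^2)$ tetrahedra.

The blocks and the inserted products are glued in the pattern of a subdivision of $\Gamma$. List the new vertices on each edge consecutively, in order along the edge, just before its later endpoint. Each subdivided edge then crosses a cut at most once, and the cutwidth is still at most $20$. Finally, replace each vertex by its tetrahedra, in any order. A cut in this list is crossed only by triangles that lie in at most $20$ gluing tori or in one block or product. The number of such triangles is bounded by an absolute constant.
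\end{proof}

We can now prove the results stated in the introduction. In each of them $c$ is the constant of Lemma \ref{l:Triangulation}.

\begin{thm}
\label{t:Main}
There is a constant $c$ such that deciding whether $g(M) \le g$ is NP-hard for triangulations of cutwidth at most $c$ of closed, orientable, irreducible graph manifolds $M$.
\end{thm}

\begin{proof}
Given an instance, take $k=1$. The instance is written in unary, so $G=8s+3n+10$ is polynomial in its size. Lemma \ref{l:Triangulation} produces a triangulation of $M$ of cutwidth at most $c$ in polynomial time. By Propositions \ref{p:Upper} and \ref{p:Lower}, $g(M) \le G$ if and only if the instance is solvable.
\end{proof}

The reduction also produces the ordering of the tetrahedra, the Seifert pieces of $M$, and the gluing matrices. So the problem remains NP-hard when all of these are supplied with the input.

\begin{thm}
\label{t:Gap}
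For each fixed $0<\epsilon<1$ it is NP-hard, for the same class of triangulations, to distinguish the case $g(M)=g$ from the case $g(M) \ge g+g^{1-\epsilon}$.
\end{thm}

\begin{proof}
Take $k=(2\omega)^{\lceil 1/\epsilon \rceil}$. Then $G$ is still polynomial in the size of the instance. Since $G \le 2\omega k$ and $2\omega \le k^\epsilon$, we have $G^{1-\epsilon} \le 2\omega k^{1-\epsilon} \le k$. By Propositions \ref{p:Upper} and \ref{p:Lower}, $g(M)=G$ if the instance is solvable, and $g(M) \ge G+k \ge G+G^{1-\epsilon}$ if it is not.
\end{proof}

\begin{cor}
\label{c:FPT}
Unless $\mathrm{P}=\mathrm{NP}$, there is no function $f$ such that Heegaard genus can be computed in time $f(w)\,t^{f(w)}$ from a triangulation with $t$ tetrahedra and treewidth $w$.
\end{cor}

\begin{proof}
The triangulations of Theorem \ref{t:Main} have treewidth at most $c$. On these, such an algorithm would run in polynomial time.
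\end{proof}

\end{document}
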